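\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On The Memory Needed to Terminate a Flooding Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a fixed synchronous network, a message can be flooded to every node, and the flood brought to an end, by nodes that remember nothing. We ask how much memory this takes when the links may change in every round, subject only to the network staying connected. It is known that $O(\log n)$ bits per node suffice on $n$ nodes. The best lower bound so far has been $\omega(1)$, for anonymous nodes that do not know $n$ and stay idle until the message arrives.

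We prove that the answer is $\Theta(\log n)$ in the standard local broadcast model, and more precisely $\Theta(\log d)$ on networks of dynamic diameter at most $d$. The lower bound holds for every deterministic algorithm, even if the nodes have unique identifiers at no cost in memory, know $n$, send messages of any length and may all be active from the start. It follows from a structural theorem: for any algorithm that uses $o(\log n)$ bits and always falls silent, there is an always-connected network on which all but $n^{1/2+o(1)}$ nodes behave for ever as if they were cut off in groups of four. The same memory bound therefore holds for consensus.

We also show two ways round the bound. With coin tosses, $\Theta(\log\log n)$ bits are necessary and sufficient for termination in polynomial time. Deterministically, $O(\log\log n)$ bits suffice if the network occasionally stays unchanged for $O(\log^2 n)$ rounds.
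\end{abstract}

\section{Introduction}

Take three nodes $a,b,c$, of which $a$ holds a message $M$, and let each node pass $M$ to its neighbours once, as soon as it has it. In the first round the network is the path $a-b-c$, so $b$ receives $M$. In the second round the network has become the path $b-a-c$. Now $b$ sends, but only to $a$, which has already had its turn. The process is over and $c$ has heard nothing, although the network was connected throughout. If instead every node that has $M$ keeps sending it, then all nodes are reached, but the process never ends.

The usual remedy is a counter. On $n$ nodes, the source attaches the number $n-1$ to $M$, and all informed nodes count down together, sending until they reach zero. This costs about $\log n$ bits at every node. It looks wasteful, since the network stores $n$ copies of a single number. \emph{Could the nodes share one counter between them, or find some way of stopping that needs no counter at all?}

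There is good reason to ask. Hussak and Trehan~\cite{HT19} showed that on a fixed network even the flag which records that $M$ has been seen is unnecessary. Their \emph{amnesiac flooding}, in which a node forwards $M$ to the neighbours that did not just send it, terminates on every finite graph. They asked when termination can be guaranteed if the graph changes while messages are in transit. Amnesiac flooding itself may run for ever once edges can appear~\cite{HT20}, so the question becomes how much memory \emph{any} algorithm needs. Parzych and Daymude~\cite{PD24} placed the answer between $\omega(1)$ and $O(\log n)$ bits for a restricted class of anonymous algorithms. We close this gap and remove the restrictions. Up to a constant factor, the counter is optimal.

\subsection{Model, Problem Definition and Results}

We use the $1$-interval connected model of Kuhn, Lynch and Oshman~\cite{KLO10}, with memory measured as in~\cite{PD24}. A \emph{dynamic network} is a sequence $G_1,G_2,\ldots$ of connected undirected graphs on $V=\{1,\ldots,n\}$. In each round a node either stays silent or sends one message to all its current neighbours. It learns about those neighbours only through the messages it receives. Logarithms are to base~2, and $[k]=\{1,\ldots,k\}$.

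\begin{definition}\label{def:alg}
A deterministic \emph{algorithm} consists of a set $Q$ of $s\ge2$ states and, for each node $v$, a set of \emph{sending} states and a transition function $\delta_v$. In round $t$:
\begin{itemize}
\item[(i)] every node $v$ whose state $x_v$ is a sending state sends $(v,x_v)$ to its neighbours in $G_t$;
\item[(ii)] every node $v$ moves to the state $\delta_v(x_v,I_v)\in Q$, where $I_v$ is the set of pairs it received.
\end{itemize}
The algorithm uses $\log s$ \emph{bits of memory}. A \emph{configuration} gives a state to every node. An execution \emph{terminates} if only finitely many messages are sent in it.
\end{definition}

Only what a node carries from one round to the next is counted, and this includes any clock it keeps. Its identifier, its program and its working space within a round are free. The functions $\delta_v$ are arbitrary and may depend on $n$. Any message that $v$ could compose is determined by $(v,x_v)$, so message length is in effect unlimited. On arguments that never occur, $\delta_v$ is defined arbitrarily.

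\begin{definition}
A node is \emph{informed} if it is the source or has received a message from an informed node. An algorithm, with a given source and initial configuration, solves \emph{terminating broadcast} on a class of networks if, on each of them, it informs every node and terminates.
\end{definition}

No node has to detect termination. We do not require an \emph{idle start}, in which nodes other than the source do nothing until they receive a message.

A network has \emph{dynamic diameter} at most $d$ if, from any source and any starting round, $d$ rounds of sending by all informed nodes suffice to inform everyone. By connectivity each such round informs a new node until none is left, so $d=n-1$ always works. Our question is the following.

\medskip
\noindent\textbf{How many bits of memory per node are needed for terminating broadcast in a dynamic network?}
\medskip

In Section~\ref{sec:term} we prove that a terminating algorithm with few states can be made to behave, at almost all nodes, as if the network were a fixed union of disjoint $4$-cycles (Theorem~\ref{th:iso}). In Section~\ref{sec:mem} we deduce our main result: terminating broadcast on networks of dynamic diameter at most $d$ needs $\Theta(\log d)$ bits (Theorem~\ref{th:main}). On general networks this is $\Theta(\log n)$, even if all degrees are at most three. The lower bound extends to algorithms that need only inform a constant fraction of the nodes, and to consensus.

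\subsubsection{Coin Tosses and Pauses}

We then relax the model in two directions. In Section~\ref{sec:rand} the nodes may toss coins. With a bounded number of tosses per round, $\Theta(\log\log n)$ bits are necessary and sufficient for termination in polynomial time against an adaptive adversary. With less memory the time becomes exponential.

In Section~\ref{sec:pause} the network occasionally stays unchanged for $O(\log^2n)$ rounds, at times unknown to the nodes. We give a deterministic algorithm with $O(\log\log n)$ bits, in which the nodes do share one counter. The lower bound is therefore not a mere consequence of having to wait for $n-1$ rounds.

\subsection{Some illustrative examples}

Two simple rules show the two ways in which an algorithm can fail. Suppose first that a node sends for $\tau<n-1$ rounds after being informed and is then silent for good. An adversary keeps a node $z$ far from the source for $\tau$ rounds. After that it makes the source, now silent, the only neighbour of $z$. So $z$ is never informed. Suppose next that a node sends whenever it heard something in the previous round. Then two adjacent nodes keep each other going for ever.

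We show that every algorithm with little memory fails in one of these ways. Imagine the nodes split into isolated $4$-cycles. Within $s^4$ rounds, each cycle has either fallen silent for good or entered a loop in which it keeps sending. A silent cycle can be used to hide another one from the rest of the network. So a looping cycle can always be preserved: if there is a silent cycle we hide it, and if there is none then looping cycles are so numerous that we can afford to lose a few. If no looping cycle ever appears, there are always silent cycles behind which to hide uninformed nodes.

The difficulty is that the real network must be connected. For anonymous nodes, $4$-cycles that are in the same state can be cut open and joined end to end, and only the two ends notice. A node that sees identifiers can tell its new neighbour from its old one. However, it has only $s$ states in which to record what it saw. We show that, for a suitable choice of the $4$-cycles, they can always be joined so that almost no node records anything different.

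\subsection{Related work}

The termination of amnesiac flooding is proved in~\cite{HT19,HT23}. It survives the loss of edges but not their addition~\cite{HT20}. Austin, Gadouleau, Mertzios and Trehan~\cite{AGMT25} show that it is essentially the only deterministic stateless algorithm that ignores the content of messages, and that a single lost message can break it. Asynchronous versions are studied in~\cite{Turau20,AMS26}.

O'Dell and Wattenhofer~\cite{OW05} raised the question of storage for terminating flooding in highly dynamic graphs. The closest work to ours is that of Parzych and Daymude~\cite{PD24}, who call the requirement \emph{stabilizing termination}. For anonymous nodes that do not know $n$, they give an idle-start algorithm with $O(\log n)$ bits and prove that idle-start algorithms need $\omega(1)$ bits. They ask whether sublogarithmic memory is possible without an idle start. Theorem~\ref{th:main} shows that it is not, and that their algorithm is asymptotically optimal. They also prove an $\Omega(\log n)$ bound for a different task, in which the source of an anonymous network of unknown size must \emph{detect} that the broadcast is complete. Turau~\cite{Turau26} gives a randomised algorithm with $O(\log\log n)$ bits, together with further impossibility results for anonymous networks. We know of no earlier superconstant lower bound for our problem that allows identifiers.

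Several ingredients of our proof have precedents. Hiding a node behind idle neighbours is used in~\cite{PD24}. Joining copies of an anonymous network goes back to Angluin~\cite{Ang80}. G\"o\"os and Suomela~\cite{GS16} join cycles with identifiers, in lower bounds for locally checkable proofs, by colouring the pairs of half-cycles. We use such a colouring too, but need to join almost all the cycles of one fixed partition, in every configuration. The counting in Lemma~\ref{lm:chains} is modelled on the usual bound for increasing subsequences of a random permutation.

\section{Termination in a dynamic network}\label{sec:term}

Fix an algorithm with $s$ states and an integer $k\ge1$ with $4k<n$. Choose $4k$ of the nodes and name them $a_i,a_i',c_i,c_i'$ for $i\in[k]$. The others are \emph{spare}. Fix a connected graph $J$ on the spare nodes and a spare node $g$.

\begin{definition}
A graph is \emph{admissible} if it consists of $J$, a path that starts at $g$ and continues through exactly the $4k$ named nodes, and possibly one more edge closing the last four nodes of the path into a cycle. A network is admissible if all its graphs are.
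\end{definition}

For $i,j\in[k]$, let $C(i,j)$ be the $4$-cycle with nodes $a_i',a_i,c_j,c_j'$ in this order. A state of $C(i,j)$ is a tuple $x\in Q^4$ listing the states of these nodes in the same order. Let $F_{ij}(x)$ be the state after one round of the algorithm on $C(i,j)$ alone. Put
\[
S=s^4,\qquad K=S^2,\qquad D=9K\sqrt k .
\]
A \emph{type} is a pair $\theta=(x,y)\in Q^4\times Q^4$. Each of the $K$ types defines a set
\[
B_\theta=\{(i,j)\in[k]\times[k] : F_{ij}(x)=y\}.
\]

Our first lemma chooses which halves to pair. It uses the theorem of Gallai and Milgram~\cite{GM60}: if a finite digraph has no $\alpha+1$ pairwise non-adjacent vertices, then its vertex set can be partitioned into at most $\alpha$ directed paths.

\begin{lemma}\label{lm:chains}
Given any $K\le k$ sets $B_\theta\subseteq[k]\times[k]$, there is a permutation $\pi$ of $[k]$ with the following property. For every $\theta$, every set $I\subseteq\{i:(i,\pi(i))\in B_\theta\}$ can be partitioned into at most $4\sqrt k$ sequences $i_1,\ldots,i_m$, called \emph{chains}, such that
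\begin{equation}\label{eq:chain}
(i_{l+1},\pi(i_l))\in B_\theta\qquad(1\le l<m).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\lceil4\sqrt k\rceil$. If $r>k$ then chains of length one will do, so assume $r\le k$. Call $(\theta,X,Y)$ \emph{bad} for $\pi$ if $X,Y\subseteq[k]$ have size $r$ and
\[
B_\theta\cap(X\times Y)=\{(i,\pi(i)):i\in X\}.
\]
The left side does not depend on $\pi$, so this equation prescribes $\pi$ on $X$. For a uniformly random $\pi$, a given triple is therefore bad with probability at most $(k-r)!/k!$. The expected number of bad triples is at most
\[
K\binom kr^2\frac{(k-r)!}{k!}\;\le\;K\frac{k^r}{(r!)^2}\;\le\;K\Big(\frac{e^2k}{r^2}\Big)^r\;<\;k\,2^{-r}\;\le\;1 .
\]
Fix a permutation $\pi$ with no bad triple.

Given $\theta$ and $I$, form the digraph on $I$ with an arc $i\to i'$ whenever $i\ne i'$ and $(i',\pi(i))\in B_\theta$. If $X$ were a set of $r$ pairwise non-adjacent vertices, then $(\theta,X,\pi(X))$ would be bad. By the Gallai--Milgram theorem, $I$ can be partitioned into at most $r-1<4\sqrt k$ directed paths. These are the chains.
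\end{proof}

For the next three lemmas assume $K\le k$, and fix $\pi$ as in Lemma~\ref{lm:chains}. It depends on the algorithm but not on any configuration.

\begin{definition}\label{def:cells}
The \emph{cells} are the $k$ disjoint cycles $C_i=C(i,\pi(i))$. Write $F_i=F_{i\pi(i)}$, and suppose that $C_i$ is in state $x$.
\begin{itemize}
\item[(i)] The cell is \emph{quiet} if none of its nodes sends in any of the states $x,F_i(x),F_i^2(x),\ldots$. It is \emph{restless} if some node sends in infinitely many terms of this sequence. In either case it is \emph{settled}.
\item[(ii)] A round on the whole network \emph{disturbs} the cell if its new state is not $F_i(x)$.
\item[(iii)] A round is \emph{gentle} if its graph is admissible and it disturbs at most $D$ cells. An execution is gentle if all its rounds are.
\end{itemize}
\end{definition}

An undisturbed quiet cell stays quiet, and an undisturbed restless cell stays restless. We show next that a gentle round is always available, and that one quiet cell can protect others.

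\begin{lemma}\label{lm:round}
Consider any configuration.
\begin{itemize}
\item[(i)] Some graph makes the next round gentle.
\item[(ii)] Let $Z$ be a quiet cell and $W$ a set of other cells. Suppose that $W$ is a single cell, or that all its cells are quiet. Then some graph makes the next round gentle and disturbs no cell of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), give a cell $C_i$ in state $x$ the type $\theta=(x,F_i(x))$, so that $(i,\pi(i))\in B_\theta$. Apply Lemma~\ref{lm:chains} to the cells of each type. This gives at most $4K\sqrt k$ chains in all. List the cells chain by chain. \emph{Open} each cell $C_i$ into the path $a_i',a_i,c_{\pi(i)},c_{\pi(i)}'$, join these paths end to end in the listed order, and attach the first node to $g$. Together with $J$, this is an admissible graph.

Let $C_i$ be neither first nor last in its chain, and let $C_p$ and $C_q$ be the cells before and after it. All three have the same type $\theta=(x,y)$, so all three are in state $x$. Around $C_i$ the graph is
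\[
\cdots\;-\;c'_{\pi(p)}\;-\;\underbrace{a_i'\;-\;a_i\;-\;c_{\pi(i)}\;-\;c'_{\pi(i)}}_{C_i}\;-\;a_q'\;-\;\cdots
\]
We check the four nodes of $C_i$.
\begin{itemize}
\item The nodes $a_i$ and $c_{\pi(i)}$ have the same neighbours as in the cycle $C_i$. They move to $y_2$ and $y_3$.
\item The node $a_i'$ has the same neighbours, in the same states, as in the cycle $C(i,\pi(p))$ in state $x$. By~(\ref{eq:chain}), $(i,\pi(p))\in B_\theta$, so it moves to $y_1$.
\item The node $c'_{\pi(i)}$ has the same neighbours, in the same states, as in the cycle $C(q,\pi(i))$ in state $x$. By~(\ref{eq:chain}), $(q,\pi(i))\in B_\theta$, so it moves to $y_4$.
\end{itemize}
Thus $C_i$ moves to $y=F_i(x)$. Only the first and last cells of the chains can be disturbed, and there are at most $8K\sqrt k$ of these.

For (ii), apply the same construction to the cells outside $W\cup\{Z\}$, and extend the path by the opened cell $Z$. If all cells of $W$ are quiet, open them and append them too. Their nodes then receive nothing, just as in their own cycles. Otherwise $W$ is a single cell, and we append it with its closing edge in place. Its only outside neighbour lies in $Z$ and is silent, so again its nodes receive exactly what they would in their own cycle. At most $8K\sqrt k+1\le D$ cells are disturbed.
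\end{proof}

A disturbed cell may move to any state, but it soon settles again if left alone.

\begin{lemma}\label{lm:settle}
A cell that is undisturbed for $S$ consecutive rounds is settled at the end of them. Hence, after any round $t\ge S$ of a gentle execution, at most $DS$ cells are unsettled.
\end{lemma}

\begin{proof}
The map $F_i$ acts on a set of size $S$, so $F_i^S(x)$ lies on a periodic orbit for every $x$. If some node sends in some state of this orbit the cell is restless, and otherwise it is quiet. At most $DS$ cells are disturbed in rounds $t-S+1,\ldots,t$.
\end{proof}

A single restless cell is enough to prevent termination.

\begin{lemma}\label{lm:restless}
Let $k>D(S+1)$. If a gentle execution of $t\ge S$ rounds ends with a restless cell, then it extends to an infinite gentle execution that does not terminate.
\end{lemma}

\begin{proof}
We first show that one more gentle round can be added so that there is again a restless cell.
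\begin{itemize}
\item \emph{Case (i): some cell $Z$ is quiet.} Apply Lemma~\ref{lm:round}(ii), with $W$ a single restless cell. That cell stays restless.
\item \emph{Case (ii): no cell is quiet.} Every settled cell is then restless. By Lemma~\ref{lm:settle} there are at least $k-DS>D$ of them, so the round given by Lemma~\ref{lm:round}(i) leaves one undisturbed.
\end{itemize}
Repeating this gives an infinite gentle execution with a restless cell after every round from $t$ onwards.

Suppose that no message is sent after some round $t'\ge t$, and take a cell that is restless after round $t'$. In each later round its nodes are silent and receive nothing, so they move just as they would in their own cycle. The cell is thus never disturbed again. Being restless, it eventually sends, which is a contradiction.
\end{proof}

We can now describe what termination forces on an algorithm.

\begin{theorem}\label{th:iso}
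For every deterministic algorithm with $s$ states, the $4k$ named nodes can be partitioned into $4$-cycles with the following property. Take any initial configuration from which the algorithm terminates on all admissible networks. Then there is an admissible network on which all but at most $10s^{12}\sqrt k$ of the cycles pass through exactly the same infinite sequence of states as they would in isolation.
\end{theorem}

\begin{proof}
We may assume that $k>10s^{12}\sqrt k$, as otherwise there is nothing to prove. Then $K\le k$, and we take the cells as our cycles. Since $S\ge16$,
\[
DS+1\;\le\; D(S+1)\;=\;9S^2(S+1)\sqrt k\;\le\;10s^{12}\sqrt k\;<\;k .
\]
By Lemma~\ref{lm:restless} and the termination hypothesis, no gentle execution from the given configuration has a restless cell after a round $t\ge S$. Lemma~\ref{lm:settle} therefore gives:
\begin{equation}\label{eq:quiet}
\text{after any round $t\ge S$ of any gentle execution, at least $k-\lfloor DS\rfloor$ cells are quiet.}
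\end{equation}

Play $S$ gentle rounds, using Lemma~\ref{lm:round}(i). At least $k-\lfloor DS\rfloor$ cells have not been disturbed. They are settled by Lemma~\ref{lm:settle}, and so they are quiet. Let $W$ consist of exactly $k-\lfloor DS\rfloor-1$ of them.

By~(\ref{eq:quiet}) there is a quiet cell $Z$ outside $W$. Lemma~\ref{lm:round}(ii) gives a gentle round that disturbs no cell of $W$. After it, the cells of $W$ are still quiet, and~(\ref{eq:quiet}) again supplies a quiet cell outside $W$. We can continue in this way for ever. The cells of $W$ are never disturbed, and at most $DS+1\le10s^{12}\sqrt k$ cells lie outside $W$.
\end{proof}

\section{Memory for termination}\label{sec:mem}

Theorem~\ref{th:iso} speaks of states, whereas a node may become informed without its state showing it. We deal with this by adding to the state a \emph{flag} that records whether the node is informed. The flag is initially set only at the source, and a node sets it on receiving a state in which it is set. The result is an algorithm with $2s$ states that sends at the same times as the original. If the source is spare, a cell that is never disturbed never sets a flag, and so is never informed.

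\begin{theorem}\label{th:main}
Let $1\le d\le n-1$. Every deterministic algorithm that solves terminating broadcast on all $n$-node networks of dynamic diameter at most $d$ uses at least $\frac1{24}\log d-2$ bits of memory. There is such an algorithm that uses $\log(d+1)$ bits.
\end{theorem}

\begin{proof}
For the upper bound use the states $0,\ldots,d$, of which the positive ones are sending. The source starts at $d$ and the other nodes at $0$. A node takes the largest value it holds or receives and, if this is positive, subtracts one. In round $t\le d$ every informed node has the value $d-t+1$ and sends. After round $d$ all nodes are informed and all values are $0$.

For the lower bound we may assume $d\ge6$. Let $k=\lfloor(d-2)/4\rfloor$, so that $k\ge d/9$. Make the source spare and let $J$ be a complete graph. Every admissible network then has dynamic diameter at most $4k+2\le d$. Indeed, when all informed nodes send, every round informs a new node until none is left. At most $4k$ rounds inform a named node, and at most two inform a spare node, because $J$ is complete.

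The algorithm therefore terminates and informs every node on every admissible network. By Theorem~\ref{th:iso}, applied to the algorithm with flags, this is possible only if $k\le10(2s)^{12}\sqrt k$. Hence
\[
\log s\;\ge\;\tfrac1{24}\log k-\tfrac1{12}\log10-1\;\ge\;\tfrac1{24}\log d-2 . \qedhere
\]
\end{proof}

With $d=n-1$ the bound is $\Omega(\log n)$. It is matched by the algorithm of~\cite{PD24}, which is anonymous, has an idle start and does not know $n$. So identifiers, an active start and knowledge of $n$, alone or together, save at most a constant factor.

Below the threshold, broadcast fails at almost every node, even on very sparse networks. From here to the end of Section~\ref{sec:rand} we take $k=\lfloor(n-1)/4\rfloor$ and let $J$ be a path with $g$ at one end. Admissible graphs then have maximum degree at most three.

\begin{corollary}\label{cor:few}
Suppose that a deterministic algorithm with $s$ states terminates on all $n$-node networks of maximum degree at most three. Then on one of them it informs only $O(s^{12}\sqrt n)$ nodes. With $o(\log n)$ bits, this is at most $n^{1/2+o(1)}$.
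\end{corollary}

\begin{proof}
Make the source spare and apply Theorem~\ref{th:iso} to the algorithm with flags. Only the at most four spare nodes and the nodes of the exceptional cells can be informed.
\end{proof}

The same theorem applies to agreement. In \emph{consensus}, each node has an input bit, which together with its identifier determines its initial state. Its output is a function of its identifier and its current state. We ask only that, from some round on, all outputs equal one fixed bit which is the input of some node. If messages may be sent for ever, one bit of memory suffices, since the nodes can spread the largest input.

\begin{corollary}
Every deterministic algorithm that solves consensus and terminates, for all inputs and all $n$-node networks of maximum degree at most three, uses $\Omega(\log n)$ bits of memory.
\end{corollary}

\begin{proof}
Let $E=10s^{12}\sqrt k$. For $\beta\in\{0,1\}$, call a cell \emph{$\beta$-valid} if, in isolation and with all four inputs equal to $\beta$, its outputs are eventually always $\beta$. Theorem~\ref{th:iso}, applied when all $n$ inputs are $\beta$, shows that at most $E$ cells are not $\beta$-valid.

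Now give input $0$ to the nodes of $\lfloor k/2\rfloor$ cells and input $1$ to all other nodes. Apply the theorem again, recalling that the cells do not depend on the inputs. If $\lfloor k/2\rfloor>2E$, then for each $\beta$ some $\beta$-valid cell with input $\beta$ behaves as in isolation, and the outputs never settle on a common value. Hence $\lfloor k/2\rfloor\le2E$, which gives $s=\Omega(n^{1/24})$.
\end{proof}

\section{Randomised flooding}\label{sec:rand}

We now let every node toss $\kappa\ge1$ fair coins in each round. Thus $\delta_v(x_v,I_v)$ is a distribution on $Q$ whose probabilities are multiples of $2^{-\kappa}$, and the nodes draw their new states independently. The adversary is \emph{adaptive}: it chooses $G_t$ knowing the execution so far, but not the tosses of round $t$. We say that the algorithm \emph{succeeds by round $R$} if every node is informed and no message is sent after round $R$.

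If time does not matter, two states are enough. Let a silent node start sending when it receives a message, and let a sending node stop with probability $1/2$. By connectivity, the set of senders can become empty only straight after a round in which all nodes sent. From any configuration it becomes empty within $n$ rounds with probability at least $2^{-n^2}$, so the process terminates almost surely. The next theorem shows that with so little memory an exponential wait is unavoidable.

\begin{theorem}\label{th:rand}
Let $n$ be sufficiently large.
\begin{itemize}
\item[(i)] There is an algorithm with $\kappa=1$ and $O(\log\log n)$ bits which, against every adversary, succeeds by round $O(n^3\log^2n)$ with probability at least $1-2/n$.
\item[(ii)] For every algorithm with $\kappa s^4\le\frac1{320}\log n$ there is an adversary, using only graphs of maximum degree at most three, against which the probability of success by round $R$ is at most $Re^{-n/640}$ for every $R\ge1$.
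\end{itemize}
\end{theorem}

\begin{proof}
For (i), let $m=\lceil3\log n\rceil$. An informed node sends until it has tossed $m$ heads in a row, and is then silent for good. The probability that some node stops in the first $n-1$ rounds is at most $n^22^{-m}\le1/n$. If none does, all nodes are informed. After a further $\lceil 4n^3\ln n\rceil$ blocks of $m$ rounds, a given node is still sending with probability at most $n^{-2}$. A union bound completes the proof of (i).

For (ii), add flags and make the source spare. From now on $s$ denotes the doubled number of states, so that $S=s^4$ satisfies $\kappa S\le\frac1{20}\log n$.

\emph{Cells.} Let $F_{ij}(x)$ now be the $4$-tuple of distributions used by the nodes of the isolated cycle $C(i,j)$ in state $x$. A type is a pair $(x,y)$ with $y$ a $4$-tuple of distributions. There are at most $(2^\kappa+1)^s\le2^{2\kappa s}$ distributions, so the number $K$ of types satisfies
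\[
K\le S\,2^{8\kappa s}\le S\,2^{\kappa S}\le Sn^{1/20}\le k .
\]
Define $B_\theta$, $\pi$, the cells and $D=9K\sqrt k$ as before. A round \emph{disturbs} a cell $C_i$ in state $x$ if the distributions used by its nodes are not $F_i(x)$.

An isolated cell is a Markov chain with $S$ states, whose non-zero transition probabilities are at least $2^{-4\kappa}$. Call a state \emph{quiet} if the chain cannot reach from it, in zero or more steps, a state in which a node sends. Call it \emph{restless} if the chain cannot reach a quiet state, and \emph{settled} in either case. The chain never leaves the quiet states or the restless states. From a restless state it almost surely sends, since it is finite and a sending state always remains reachable. The proof of Lemma~\ref{lm:round} only compares values of the functions $\delta_v$, so the lemma holds with these definitions.

\emph{Most cells are settled.} Let $p=2^{-4\kappa S}\ge n^{-1/5}$ and $w=3S/p$. From an unsettled state, an isolated cell becomes quiet within $S$ steps with probability at least $p$. From any state it is therefore unsettled after $w$ steps with probability at most $(1-p)^{3/p}<1/16$. Also
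\[
Dw\le27S^2n^{3/4}\le k/8
\]
for large $n$.

Fix an order on $Q$, and take independent uniform variables $U_{v,t}\in(0,1)$. Let node $v$ choose its state in round $t$ as the $U_{v,t}$-quantile of its distribution. The \emph{shadow} of a cell from time $t_0$ is the isolated chain that starts in the state of the cell after round $t_0$ and is driven by the same variables. A cell agrees with its shadow until it is next disturbed.

Consider any adversary that plays only gentle rounds, and let $t\ge w$. Given the execution up to round $t-w$, the $k$ shadows from time $t-w$ are independent. By Hoeffding's inequality, more than $k/8$ of them are unsettled after round $t$ with probability at most $e^{-k/128}$. At most $Dw\le k/8$ cells then differ from their shadows. Call $t$ \emph{good} if at most $k/4$ cells are unsettled after round $t$. We have shown that
\begin{equation}\label{eq:good}
\Pr[\,t\text{ is not good}\,]\le e^{-k/128}\le e^{-n/640}\qquad(t\ge w).
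\end{equation}

\emph{The adversary.} It plays $w$ gentle rounds and then fixes a cell $X$ that has not been disturbed. In each later round it lets $Y$ be a restless cell if there is one, and $Y=X$ otherwise. If some cell other than $Y$ is quiet, it protects $Y$ by Lemma~\ref{lm:round}(ii). If not, it uses Lemma~\ref{lm:round}(i).

Let $R'=\max(R,w)$, and suppose that all times in $[w,R']$ are good. By~(\ref{eq:good}), this fails with probability at most $Re^{-n/640}$.
\begin{itemize}
\item \emph{Case (a): no cell is restless at any of these times.} Then at least $3k/4$ cells are quiet at each of them, so $X$ is protected throughout. It is still uninformed after round $R'$, and the algorithm has not succeeded by round $R$.
\item \emph{Case (b): some cell is restless at one of these times.} As $3k/4>D$, the two cases in the proof of Lemma~\ref{lm:restless} show that some cell is restless after round $R'$. If no message is sent after round $R'$, that cell follows its shadow from time $R'$ for ever, and the shadow never sends. Given the execution up to round $R'$, this has probability zero.
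\end{itemize}
This completes the proof.
\end{proof}

Thus $\Theta(\log\log n)$ bits are necessary and sufficient for success in polynomial time with constant probability, when $\kappa$ is bounded. The same holds if we allow any $\kappa\le s$, that is, as many tosses as a node can count in its own memory. Some limit on $\kappa$ is needed, since a node that tosses all $m$ coins at once can carry out the idea in (i) with three states.

\section{Flooding in a network that pauses}\label{sec:pause}

The adversary of Section~\ref{sec:term} may rewire the network in every round. We show that it cannot afford to rest for long. A \emph{pause} of length $T$ is an interval of $T$ rounds in which the graph does not change. Let $n\ge2$, $h=\lceil\log n\rceil$ and $P=2h(h+1)+h^2$. Write identifiers as strings of $h$ bits, and note that $h+1\le n$.

\begin{definition}\label{def:shared}
\textbf{Flooding with a shared counter.} A node is \emph{asleep}, \emph{active} or \emph{done}. Initially the source is active and all other nodes are asleep. Active nodes send in every round, and keep the round number modulo $P$ and a \emph{level}, which starts at $0$. An asleep node is silent until it hears an active node; it then copies the round number and becomes active. An active node becomes done when its level reaches $h$, or when it hears a done node. A done node sends exactly when it heard an active node in the previous round.

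The active nodes work in \emph{phases} of $P$ rounds, during which some of them hold \emph{badges} from $\{0,\ldots,h\}$. At the start of a phase all old badges and batons are erased. The source takes badge $0$ and a \emph{baton}, which carries the largest badge $j$ issued so far in the phase.
\begin{itemize}
\item[(i)] \emph{Recruiting} takes $2h$ steps of $h+1$ rounds each. If $j<h$, the holder of the baton uses the first round of a step to listen for active nodes without a badge.

If it hears one, it announces $h$ bits in the next $h$ rounds. The $l$th of these is the $l$th bit of the least identifier among such nodes heard in the preceding round, or $0$ if there were none. An active node without a badge that hears all $h$ bits, and finds that they match its identifier, takes badge $j+1$ and the baton. It records the badge of the announcer, which is its \emph{parent}.

If it hears none, the holder announces the badge of its parent, if any, in the last round of the step. The parent takes the baton if it hears this.

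In both cases the old holder gives up the baton at the end of the step.

\item[(ii)] \emph{Merging} takes $h^2$ rounds, labelled $(\lambda,j)$ for $\lambda=0,\ldots,h-1$ and, within each $\lambda$, for $j=h,\ldots,1$. Suppose that in round $(\lambda,j)$ the node with badge $j$ has level $\lambda$ and is adjacent to its parent, both being active. If the parent also has level $\lambda$, the two \emph{merge}: the parent takes level $\lambda+1$ and the child takes level $0$. Otherwise they exchange levels.
\end{itemize}
\end{definition}

No identifier is ever stored, because the comparison in (i) is made one bit at a time. A node keeps a constant number of variables, each with $O(h^2)$ possible values.

\begin{theorem}\label{th:pause}
Flooding with a shared counter is deterministic and uses $O(\log\log n)$ bits of memory. On every dynamic network it informs all nodes within $n-1$ rounds. It terminates once the network has made $O(n^2)$ disjoint pauses of length $2P=O(\log^2n)$.
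\end{theorem}

\begin{proof}
Consider the execution up to the moment when a node first becomes done. However the graph changes, at most one node can take the baton in a step. So there is at most one baton, and no badge is issued twice in a phase. In a merging round, the child and its parent either both hear each other or neither does, so each exchange or merge is carried out at both ends or not at all.

Let $\Phi$ be the sum of $2^\lambda-1$ over the levels $\lambda$ of the active nodes. Exchanges and new active nodes leave $\Phi$ unchanged. A merge raises it by
\[
(2^{\lambda+1}-1)-2(2^\lambda-1)=1,
\]
and there is at most one merge per round. Level $h$ therefore cannot appear before the end of round $2^h-1\ge n-1$. Until then all informed nodes send in every round, so after round $n-1$ every node is informed and none is asleep.

Every pause of length $2P$ contains a whole phase. Take such a phase that begins after round $n-1$, with no node yet done. We claim that it contains a merge. The baton performs a depth-first search of a fixed connected graph, so within $2h$ steps all $h+1$ badges are issued. Each holder other than the source is adjacent to its parent, which has a smaller badge. The holders have levels in $\{0,\ldots,h-1\}$, so some level $\lambda$ occurs twice among them, and exchanges preserve this. If there were no merge, then by downward induction on $j$, after round $(\lambda,j)$ no node with badge at least $j$ would have level $\lambda$. For $j=1$ this leaves at most one holder of level $\lambda$, a contradiction.

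Since $\Phi<n2^h\le2n^2$ while no node is done, some node is done after at most $2n^2$ such phases. From then on no node becomes active. If a later pause begins with some node still active, then by connectivity some active node is adjacent to a done node. The done node hears it in the first round and replies in the second, so the number of active nodes falls. After at most $n$ further pauses no node is active, and one round later all sending has stopped.
\end{proof}

\section{Conclusion and Future Work}

Terminating broadcast needs only constant memory on a fixed network, and none when nodes can tell their links apart. We have shown that in the local broadcast model of dynamic networks it needs $\Theta(\log n)$ bits, with or without identifiers, long messages and knowledge of $n$. With less memory, an algorithm that is sure to fall silent can be kept from using the connectivity of the network at almost every node. Coin tosses reduce the cost to $\Theta(\log\log n)$ bits for polynomial time, and short pauses reduce it to $O(\log\log n)$.

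Our lower bounds use the fact that a silent neighbour cannot be detected. They do not cover models in which a node is told its current degree or ports, as it is in amnesiac flooding. Do they hold there too? A closely related question is whether, with identifiers and $o(\log n)$ bits, the source can detect that a broadcast is complete if all nodes may send for ever. We also do not know the shortest pauses that permit sublogarithmic memory, or whether $O(\log\log n)$ bits is optimal in Theorem~\ref{th:pause}. Finally, how much memory does a randomised algorithm need when the adversary must fix the network in advance?

\end{document}
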